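\documentclass[aps,prd,nofootinbib]{revtex4}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem*{proposition}{Proposition}
\newtheorem*{corollary}{Corollary}
\def\W{\mathbf{W}}
\def\u{\mathbf{u}}
\def\bT{\mathbf{T}}
\def\bS{\mathbf{S}}
\def\bd{\mathbf{d}}
\def\er{\mathbf{e}_r}
\def\cN{\mathcal{N}}
\def\cB{\mathcal{B}}
\def\cP{\mathcal{P}}
\def\cQ{\mathcal{Q}}
\def\cT{\mathcal{T}}
\def\cA{\mathcal{A}}
\def\cE{\mathcal{E}}
\def\cR{\mathcal{R}}
\def\cX{\mathcal{X}}
\def\cL{\mathcal{L}}
\def\cW{\mathcal{W}}
\def\dv{\operatorname{div}}
\def\eps{\varepsilon}
\begin{document}

\title{Energy transfer from axial to polar motion in stratified rotating neutron stars: An asymptotic description}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the time evolution of initially axial $l=m$ oscillations of a slowly rotating relativistic star with frozen composition. All spherical harmonics are coupled, frame dragging has arbitrary strength, and the gravitomagnetic perturbations of the metric are kept, so that the Cowling approximation is only a special case. In the anelastic approximation, we prove that the transfer of energy to polar motion does not disappear when the angular velocity $\Omega$ becomes small compared with the Brunt-V\"ais\"al\"a frequency $\cN$. It only slows down, and on the time scale $\cN/\Omega^2$ the polar and chemical energies obey explicit limit laws. Each frequency of the continuous spectrum of Kojima's equation turns into a Rossby-gravity wave that bounces between a turning radius and the boundary of the core, whereas the discrete modes of that equation remain axial. We also obtain the spectrum of the current multipole on this time scale. It is a comb of lines, whose spacing determines $\cN(r)$ once the background is known.
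\end{abstract}

\maketitle

\section{Introduction}

The inertial modes of neutron stars have received much attention since Andersson \cite{A98} and Friedman \& Morsink \cite{FM98} found that gravitational radiation drives some of them unstable at any rotation rate. The most unstable ones, the $l=m$ {\it r}-modes, are axial in Newtonian gravity. Their relativistic description has proved difficult when the matter is stratified, as it is in a core with frozen composition \cite{RG92}. Assuming that the motion stays axial in the limit of slow rotation, Kojima \cite{K98} obtained an equation whose spectrum has a continuous part \cite{BK99}, because frame dragging gives each spherical shell its own frequency. Discrete solutions were found for some stars and not for others (\cite{LAF01}, \cite{RK01}, \cite{Y01}). Kojima \& Hosonuma \cite{KH00} showed that the next terms in $\Omega$ raise the order of the equation, Lockitch {\it et al.} \cite{LAW04} argued that these terms regularize it, and Yoshida \& Lee \cite{YL02} computed discrete modes numerically.

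Villain {\it et al.} \cite{VBH} (hereafter VBH) evolved the three dimensional equations in the slow rotation, Cowling and anelastic approximations. They saw a discrete $l=m=2$ peak inside the continuous band. They also saw a flow of energy from axial to polar motion that differs from the barotropic one, and that was still growing at the end of their slowest runs. The first observation has since been explained by Kraav {\it et al.} (\cite{KGK22}, \cite{KGK25}), who derived discrete modes that are nonanalytic in $\Omega$, in the Cowling approximation and treating frame dragging as small (see also Andersson \& Gittins \cite{AG23}). These works deal with individual modes. To our knowledge, they and the rest of the literature leave open how much energy a given axial perturbation transfers, and how fast.

Here we answer this question in the limit $\Omega/\cN\to0$, with proofs. We do not truncate the expansion in harmonics, we do not expand in the frame dragging, and we keep the metric perturbations that enter Kojima's equation. The main result, Theorem \ref{th:energy}, gives the polar and chemical energies at times of order $\cN/\Omega^2$. Their limits are not zero, so that the ordering on which Kojima's equation rests fails at these times, however slow the rotation is. Theorem \ref{th:spec} gives the spectrum of the current multipole, and extends the discrete lines of Kraav {\it et al.} beyond their two approximations.

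Several of our tools are classical. Hough modes come from tidal theory \cite{LH68} and were applied to relativistic oceans in \cite{MA04}. Semiclassical methods were used for oceanic Rossby waves in \cite{CGPS12}. We also use Langer's variable \cite{Olver}, Maslov's integrals \cite{MF81} and the Friedrichs-Faddeev treatment of a continuous spectrum \cite{Yafaev}.

Section \ref{sec:eq} gives the assumptions and the equations. Section \ref{sec:red} describes the two simpler problems in terms of which the solution is written. Section \ref{sec:evol} contains the results and a comparison with VBH, and their scope is discussed in the Conclusion. The construction on which the proofs rely is given in the Appendix.

\section{Perturbed configurations}\label{sec:eq}

\subsection{Assumptions}

We follow the notation of VBH, in geometrized units. The background metric is
\begin{equation}
ds^2=-N^2dt^2+a^2\left[dr^2+r^2d\theta^2+r^2\sin^2\theta\,(d\varphi-N^\varphi dt)^2\right],
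\end{equation}
and the fluid fills a core $r<R$ bounded by a rigid crust. We put $\varpi=1-N^\varphi/\Omega$ and assume that
\begin{description}
\item[-] $N$, $a$, $\varpi$, the baryon density $n_b$ and $\rho+P$ are radial, smooth and positive on the closed ball. Outside, $N$ and $a$ continue as Lipschitz functions bounded above and below by positive constants;
\item[-] $\mu_0=N(\rho+P)/n_b$ is constant, as required by hydrostatic and beta equilibrium, and $\varpi'>0$ for $r>0$, as follows from Hartle's equation \cite{H67};
\item[-] the core is stably stratified, with $\cN(r)/r$ smooth and positive on $[0,R]$;
\item[-] the perturbations are proportional to $e^{im\varphi}$ with $m\ge2$. If the metric is perturbed, we also require $16\pi(\rho+P)a^2r^2<(m+1)(m+2)$, which makes the kinetic energy positive.
\end{description}
Time is measured in units of $1/\Omega$, and we define
\begin{equation}
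h=\Omega/\cN(R),\qquad \nu(r)=\cN(r)/\cN(R),\qquad \tilde n=n_bN^2a,\qquad \varrho=\tilde n r^2 .
\end{equation}
The limit studied is $h\to0$ with the background profiles fixed. Norms and scalar products in the star use the weight $\tilde n$, that is $\varrho\,dr$ for radial functions.

\subsection{Equations of motion}

In the rotating frame, the slow rotation and anelastic equations are
\begin{gather}
\partial_t(M\W)+\mathbf B\times\W+\vec\nabla\Pi+\frac{\nu}{h}\,b\,\er=0,\qquad \partial_tb=\frac{\nu}{h}W_r, \label{e:eom}\\
\vec\nabla\cdot(\tilde n\W)=0,\qquad W_r(R)=0. \label{e:con}
\end{gather}
Here $\W$ is $a^2/N^2$ times the coordinate velocity, $b$ is proportional to the radial displacement, and
\begin{equation}
\mathbf B=2\varpi\cos\theta\,\er-2\tilde\varpi\sin\theta\,\mathbf e_\theta,\qquad
\tilde\varpi=\varpi\left(1+\frac{ra'}{a}-\frac{rN'}{N}\right)+\frac{r\varpi'}{2}.
\end{equation}
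For $M=1$ these are the equations of VBH. Indeed, their nonbarotropic force is a gradient plus the radial force in (\ref{e:eom}), with $\cN^2=(N/a)^2(\gamma_F-\gamma_\beta)(n_b'/n_b)^2P/(\rho+P)$, where $\gamma_F$ and $\gamma_\beta$ are the frozen and equilibrium adiabatic indices.

Without the Cowling approximation, the time derivative acts on $M\W=\W+\delta g_{ti}/N^2$, and we write $M=1-G$. To describe $G$, let $Y_l$ be the normalized harmonic $Y_l^m$, and let $\nabla$ and $\dv$ act on the unit sphere. The polar and axial vector harmonics are
\begin{equation}
\bS_l=\nabla Y_l/\sqrt{l(l+1)},\qquad \bT_l=i\,\er\times\bS_l .
\end{equation}
We use the constraints of Lockitch {\it et al.} \cite{LAF01}, their Eqs. (3.20) and (3.22), written in our coordinates. The operator $G$ multiplies the harmonic $l$ of $W_r$ by $16\pi(\rho+P)a^2r^2/[l(l+1)]$ and vanishes on the $\bS_l$ components. On an axial field $U(r)\bT_l$ it acts as $GU=-j\chi$, where $j=a^2r/N^2$ and $\chi$ is the finite energy solution on $(0,\infty)$ of
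\begin{equation}\label{e:chi}
-\left(\frac{a^3r^4}{N}\chi'\right)'+(l-1)(l+2)\frac{a^3r^2}{N}\chi=-16\pi\mu_0\,\varrho\,j\,(U+j\chi),
\end{equation}
with a vanishing right-hand side for $r>R$. Everything below holds both for this $G$ and for $G=0$.

Being a Green operator, $G$ is self-adjoint, and (\ref{e:chi}) gives
\begin{equation}\label{e:id}
\int\frac{a^3}{N}\left[r^4|\chi'|^2+(l-1)(l+2)r^2|\chi|^2\right]dr=16\pi\mu_0\langle GU,MU\rangle .
\end{equation}
Hence $G-G^2\ge cG^2$ with $c>0$, and $M$ is positive and invertible. The same identity bounds $l^2\chi$ and $\chi'$ away from the center, and (\ref{e:chi}) then bounds $\chi''$. Thus, on axial fields and for any $r_1>0$,
\begin{equation}\label{e:H2}
\|GU\|_{H^2(r_1,R)}\le \mathrm{const}\,\|U\|\qquad\text{uniformly in } l .
\end{equation}
Let $\cX$ be the space of radial functions with $U'$ and $U/r$ in $L^2$. For $l=m$, $G$ is also bounded from the dual $\cX^*$ to $\cX$. We call {\it regular} an element of $\cX$ that is smooth on $(0,R]$. This class is dense in $L^2$ and is preserved by $M$ and $M^{-1}$.

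\subsection{Energies}

Consider the states $\psi=(\W,b)$ that satisfy (\ref{e:con}) and have the equatorial symmetry of $\bT_m$. Their horizontal velocities are combinations of $\bT_m,\bS_{m+1},\bT_{m+2},\dots$, and their scalars are combinations of $Y_{m+1},Y_{m+3},\dots$. With the energy norm
\begin{equation}
\|\psi\|^2=\langle\W,M\W\rangle+\|b\|^2,
\end{equation}
Eq. (\ref{e:eom}) reads $\partial_t\psi=iA\psi$, where $A$ is bounded and self-adjoint for each $h$. The polar energy $\cE_{\rm pol}$ is the squared norm of the radial and $\bS_l$ parts of $\W$. The chemical energy is $\cE_{\rm ch}=\|b\|^2$. The initial data will always be
\begin{equation}\label{e:data}
\psi_0=(U_0(r)\bT_m,\,0),
\end{equation}
for which both vanish. The Newtonian {\it r}-mode used by VBH is of this form, with $m=2$.

\section{Axial modes and Hough modes}\label{sec:red}

\subsection{Purely axial motion}

If the polar velocity is discarded, the $\bT_m$ component of (\ref{e:eom}) is Kojima's equation
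\begin{equation}
\partial_tU=iKU,\qquad K=M^{-1}\kappa\varpi,\qquad \kappa=\frac{2}{m+1}.
\end{equation}
The operator $K$ is positive and self-adjoint for the product $\langle U,MU\rangle$. As $G$ is compact, its essential spectrum is the closure of the band
\begin{equation}
\cB=\big(\kappa\varpi(0),\,\kappa\varpi(R)\big).
\end{equation}
For $\omega\in\cB$, we define $r_0$ by $\kappa\varpi(r_0)=\omega$. We denote by $\mu$ the spectral measure of $K$ for $U_0$. In the Cowling approximation, $\mu$ is simply the distribution of $\kappa\varpi(r)$ under $\varrho|U_0|^2dr$.

\begin{lemma}\label{l:eig}
All eigenvalues of $K$ are larger than $\kappa\varpi(R)$.
\end{lemma}
\begin{proof}
This is clear if $G=0$. Otherwise, an eigenfunction with $0<\omega\le\kappa\varpi(R)$ satisfies $MU=\kappa\varpi U/\omega$ and $GU=(1-\kappa\varpi/\omega)U$. Take $r_0=0$ if $\omega\le\kappa\varpi(0)$. If $r_0>0$, then $\chi(r_0)=0$, since $\chi$ is Lipschitz and $U\in L^2$. Hence (\ref{e:id}) holds with both sides integrated over $r>r_0$ only. Its right-hand side is then nonpositive, so that $\chi=0$ for $r\ge r_0$. If $r_0>0$, we have $\chi'(r_0)=0$ and $|\chi''|\le\mathrm{const}\,(|\chi'|+|\chi|/|r-r_0|)$ near $r_0$. Gronwall's inequality and uniqueness for (\ref{e:chi}) give $\chi\equiv0$, and so $U=0$.
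\end{proof}

We call the eigenfunctions above the band the {\it discrete modes}. They are regular, and Frobenius' method applied to (\ref{e:chi}) gives $r^k\partial_r^kU=O(r^m)$ at the center.

Inside the band we shall need the distributions
\begin{equation}
\cR_\zeta={\rm p.v.}\frac1{\omega-\kappa\varpi}+i\pi\zeta\,\delta(\omega-\kappa\varpi).
\end{equation}

\begin{lemma}\label{l:fred}
For $\omega\in\cB$ and ${\rm Re}\,\zeta\ne0$, the equation
\begin{equation}\label{e:F}
F=f+\omega G\cR_\zeta F
\end{equation}
has a unique solution $F_\zeta\in\cX$ for every $f\in\cX$, continuous in $(\omega,\zeta)$. If $f=MU_0$, then $\cR_{\pm1}F_{\pm1}=(\omega\mp i0-K)^{-1}U_0$.
\end{lemma}
\begin{proof}
The space $\cX$ embeds compactly in $L^2$ and, near $r_0$, in the H\"older class $C^{1/4}$. By the Plemelj formulas, $\cR_\zeta:\cX\to\cX^*$ is therefore compact and norm continuous in $(\omega,\zeta)$, and $\cR_{\pm1}$ is the norm limit of $(z-\kappa\varpi)^{-1}$ as $z\to\omega\mp i0$. By the Fredholm alternative, it suffices to prove uniqueness.

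Let $f=0$ and $U=\cR_\zeta F$. Then $\langle F,U\rangle=\omega\langle GU,U\rangle$ is real, while its imaginary part is a nonzero multiple of ${\rm Re}\,\zeta\,|F(r_0)|^2$. So $F(r_0)=0$, and $U\in L^2$ by Hardy's inequality. Now $(\omega-\kappa\varpi)U=\omega GU$ means $KU=\omega U$, and Lemma \ref{l:eig} gives $U=0$. The last assertion follows because $(z-K)U=U_0$ is equivalent to $(z-\kappa\varpi)U=f+zGU$.
\end{proof}

\subsection{Hough modes}

On the unit sphere, the Coriolis operator $C=2i\cos\theta\,\er\times$ is a real tridiagonal matrix in the basis $\bT_m,\bS_{m+1},\dots$. Its diagonal elements, and its elements between $l-1$ and $l$, are
\begin{equation}
\kappa_l=\frac{2m}{l(l+1)},\qquad c_l=\frac2l\sqrt{\frac{(l^2-1)(l^2-m^2)}{4l^2-1}} .
\end{equation}
Laplace's tidal equations \cite{LH68} are
\begin{equation}\label{e:lte}
L(\sigma,\lambda)(\u,H)\equiv\big((\sigma-C)\u-\nabla H,\ \dv\u+\lambda H\big)=0 .
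\end{equation}
At $(\sigma,\lambda)=(\kappa,0)$ they are solved by
\begin{equation}\label{e:H0}
\u=\bT_m,\qquad H=H_0\equiv-\frac{c_{m+1}\,Y_{m+1}}{\sqrt{(m+1)(m+2)}} .
\end{equation}
The continuation of this solution is the well-known Rossby-gravity mode. We prove the properties that we use.

\begin{lemma}\label{l:hough}
There are $\sigma_1>\kappa$ and an analytic function $\lambda(\sigma)$ on $(0,\sigma_1)$, with $\lambda(\kappa)=0$, such that $L(\sigma,\lambda(\sigma))$ is a self-adjoint Fredholm operator with a one dimensional kernel. This kernel is spanned by an analytic family $(\hat\u,\hat H)$ with real coefficients, which continues (\ref{e:H0}). Moreover $\hat H\neq0$ and $\lambda'=-\|\hat\u\|^2/\|\hat H\|^2<0$.
\end{lemma}
\begin{proof}
For $\sigma>0$ and real $\lambda$, $L$ is self-adjoint on the pairs with $\dv\u\in L^2$ and $H\in H^1$. Its axial block $\sigma-\kappa_l$ is Fredholm, and its block acting on the polar part and on $H$ has a compact resolvent. The coupling from the second block to the first is thus relatively compact, and $L$ is Fredholm.

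If $\lambda\neq0$, eliminating $H$ leaves a three-term recurrence with $c_l\ne0$. If $\lambda=0$, $\u$ is axial, and only one $\bT_l$ can appear since the $\kappa_l$ are distinct. In both cases the kernel has dimension at most one. A solution with $H=0$ would be a single $\bT_l$, which is impossible because $C\bT_l$ has a polar part. Perturbation theory of a simple eigenvalue \cite{Kato} now shows that the points with a nontrivial kernel form disjoint analytic curves, with the stated slope.

The curve through $(\kappa,0)$ continues to $\sigma=0$, unless $\lambda\to\infty$ as $\sigma$ decreases to some $\sigma_*>0$. To exclude this, put $\eps=\lambda/\sigma$. Then $\sigma(\eps)$ is an eigenvalue of the self-adjoint operator
\[
C_\eps(\u,\sqrt\eps H)=(C\u+\nabla H,\,-\dv\u/\sqrt\eps),
\]
whose positive spectrum is made of simple isolated eigenvalues that decrease with $\eps$. They cannot cross, so their number in $(\sigma_*/2,\sigma(\eps))$ does not increase with $\eps$. But $C_\eps\to C\oplus0$ in the strong resolvent sense as $\eps\to\infty$, and the spectrum of $C$ is $[-2,2]$, because $\kappa_l\to0$ and $c_l\to1$. The number of eigenvalues in $(\sigma_*/2,\sigma_*)$ must then tend to infinity, a contradiction.
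\end{proof}

With $\eps(\sigma)=\lambda(\sigma)/\sigma$, and $\hat\u_S$ the polar part of $\hat\u$, the polar and chemical fractions of the energy of this mode are
\begin{equation}\label{e:PQ}
\cP(\sigma)=\frac{\|\hat\u_S\|^2}{\|\hat\u\|^2+\eps\|\hat H\|^2},\qquad
\cQ(\sigma)=\frac{\eps\|\hat H\|^2}{\|\hat\u\|^2+\eps\|\hat H\|^2}.
\end{equation}
These functions depend only on $m$, not on the star. They vanish at $\sigma=\kappa$ and are positive for $\sigma<\kappa$, since $\dv\hat\u=-\lambda\hat H\neq0$ there.

\subsection{Radial orbits}

At a frequency $\omega\in\cB$, the shell of radius $r$ supports the Hough mode with $\sigma=\omega/\varpi(r)$. Its radial wave number will turn out to be $p/h$, where
\begin{equation}\label{e:p}
p^2=\frac{\nu^2}{r^2\varpi^2}\;\eps\!\left(\frac{\omega}{\varpi}\right).
\end{equation}
This function has a simple zero at $r_0$ and is positive on $(r_0,R]$. We define the action, the travel time and the period by
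\begin{equation}\label{e:T}
\cA(\omega)=\int_{r_0}^Rp\,dr,\qquad \tau_\omega(r)=-\int_{r_0}^r\partial_\omega p\,dr',\qquad \cT(\omega)=2\tau_\omega(R)=-2\cA'(\omega).
\end{equation}
Let $r_\omega(\tau)$ be the inverse of $\tau_\omega$, extended as an even function of period $\cT$. It describes a packet that leaves $r_0$ at $\tau=0$, is reflected at $R$ and comes back. Along this orbit we write
\begin{equation}
\cP_\omega(\tau)=\cP\!\left(\frac{\omega}{\varpi(r_\omega(\tau))}\right),\qquad
\cQ_\omega(\tau)=\cQ\!\left(\frac{\omega}{\varpi(r_\omega(\tau))}\right).
\end{equation}

\section{Time evolution of axial data in nonbarotropic stars}\label{sec:evol}

\subsection{Response at a given frequency}

The slow time is $\tau=ht$, which corresponds to the physical time $\tau\,\cN(R)/\Omega^2$. We resolve it with the damped Fourier transform
\begin{equation}
\psi_z=(\W_z,b_z)=i\int_0^\infty e^{-izt}\psi(t)\,dt=(z-A)^{-1}\psi_0,\qquad z=\omega-ihs,\quad s>0 .
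\end{equation}
One round trip will multiply the wave by a factor $\Gamma$, and we put
\begin{equation}\label{e:Gamma}
\Gamma=-i\exp\left(\frac{2i\cA}{h}-s\cT\right),\qquad \zeta=\frac{1+\Gamma}{1-\Gamma}.
\end{equation}
As $|\Gamma|<1$, we have ${\rm Re}\,\zeta>0$. The following statement is proved in the Appendix.

\begin{proposition}
Let $U_0$ be regular and $f=MU_0$, and let $h\to0$.
\begin{description}
\item[(i)] The spectral measure of $A$ for $\psi_0$ converges weakly to $\mu$.
\item[(ii)] If $U_0$ is a discrete mode of frequency $\omega$, then $\|\psi(t)-e^{i\omega t}\psi_0\|=O(h+h^{3/2}t)$.
\item[(iii)] For fixed $s>0$, and uniformly for $\omega$ in a compact interval $\cB_0\subset\cB$, $h\|\psi_z\|^2$ is bounded and
\begin{equation}\label{e:ratio}
h\,\cE_{\rm pol}(\psi_z)=h\|\psi_z\|^2\;2s\int_0^\infty e^{-2s\tau}\cP_\omega(\tau)\,d\tau+o(1).
\end{equation}
The same holds with $\cE_{\rm ch}$ and $\cQ_\omega$.
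\item[(iv)] With the same uniformity, $\langle V\bT_m,\W_z\rangle=\langle V,\cR_\zeta F_\zeta\rangle+o(1)$ for every regular $V$.
\end{description}
\end{proposition}

\subsection{Time evolution of the polar and chemical energies}

\begin{theorem}\label{th:energy}
For the data (\ref{e:data}) with any $U_0\in L^2$, and for any $0\le\tau_1<\tau_2$,
\begin{align}
\lim_{h\to0}\int_{\tau_1}^{\tau_2}\cE_{\rm pol}\big(\psi(\tau/h)\big)\,d\tau&=\int_{\tau_1}^{\tau_2}\!d\tau\int_\cB\cP_\omega(\tau)\,d\mu(\omega),\label{e:main}\\
\lim_{h\to0}\int_{\tau_1}^{\tau_2}\cE_{\rm ch}\big(\psi(\tau/h)\big)\,d\tau&=\int_{\tau_1}^{\tau_2}\!d\tau\int_\cB\cQ_\omega(\tau)\,d\mu(\omega).\label{e:main2}
\end{align}
Both limits are strictly positive, unless $U_0$ is a superposition of discrete modes. In the Cowling approximation they are positive for every $U_0\ne0$.
\end{theorem}
\begin{proof}
We treat $\cE_{\rm pol}$, the other case being identical. It is bounded uniformly in $h$ and $\tau$, and the exponentials $e^{-2s\tau}$ span a dense subspace of $L^1(0,\infty)$. It is thus enough to prove the formula with the weight $2se^{-2s\tau}$ on $(0,\infty)$, for each $s>0$. Both sides are uniformly bounded quadratic forms in $U_0$, so we may take $U_0$ regular.

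Fix $\eta>0$. By Lemma \ref{l:eig}, we can subtract from $U_0$ its components on finitely many discrete modes, and choose $\cB_0$, so that $\mu(\mathbb R\setminus\cB_0)<\eta$. The subtraction leaves the right-hand side unchanged, and by (ii) it changes the left-hand side by $o(1)$. Plancherel's theorem gives
\begin{equation}\label{e:planch}
2s\int_0^\infty e^{-2s\tau}\cE_{\rm pol}\big(\psi(\tau/h)\big)\,d\tau=\frac{hs}{\pi}\int_{\mathbb R}\cE_{\rm pol}(\psi_{\omega-ihs})\,d\omega .
\end{equation}
The measure $(hs/\pi)\|\psi_{\omega-ihs}\|^2d\omega$ is the spectral measure of $A$ convolved with a Poisson kernel of width $hs$. By (i) it converges weakly to $\mu$, which has no atom at the ends of $\cB_0$. The frequencies outside $\cB_0$ therefore contribute $O(\eta)+o(1)$ to (\ref{e:planch}). By (iii), those inside contribute
\[
\int_{\cB_0}d\mu(\omega)\;2s\int_0^\infty e^{-2s\tau}\cP_\omega(\tau)\,d\tau+o(1),
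\]
the inner integral being continuous in $\omega$. Letting $\eta\to0$ proves the formula.

Finally, $\cP_\omega(\tau)>0$ unless $\tau$ is a multiple of $\cT(\omega)$. By Lemma \ref{l:eig}, $\mu(\cB)=0$ only for superpositions of discrete modes, and there are no such modes if $G=0$.
\end{proof}

Averaged over many periods, the limit of the polar energy is
\begin{equation}\label{e:avg}
\int_\cB\frac{d\mu(\omega)}{\cT(\omega)}\int_0^{\cT(\omega)}\cP_\omega(\tau)\,d\tau .
\end{equation}
It depends neither on $\Omega$ nor on the overall size of $\cN$, which only set the time needed to reach it. Note also that the metric perturbations enter only through $\mu$.

\subsection{Spectrum of the current multipole}

The current multipole has the form $J(t)=\langle V\bT_m,\W(t)\rangle$ with a regular weight $V$. Its damped Fourier transform is $\hat J(z)=\langle V\bT_m,\W_z\rangle$. The corresponding function for Kojima's equation is $\hat J_K(z)=\langle V,(z-K)^{-1}U_0\rangle$.

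\begin{theorem}\label{th:spec}
There is a continuous function $\Sigma$ on $\cB$, with $|\Sigma|=1$ and determined by Kojima's equation alone, such that for regular $U_0$ and fixed $s>0$
\begin{equation}\label{e:FP}
\hat J(\omega-ihs)=\frac{\hat J_K(\omega-i0)-\Sigma\Gamma\,\hat J_K(\omega+i0)}{1-\Sigma\Gamma}+o(1),
\end{equation}
uniformly on compact subsets of $\cB$. In the Cowling approximation, $\Sigma=1$.
\end{theorem}
\begin{proof}
The operator $\cR_\zeta-\cR_1=i\pi(\zeta-1)\delta(\omega-\kappa\varpi)$ has rank one, and $\zeta-1=2\Gamma/(1-\Gamma)$. Let $F_*$ solve (\ref{e:F}) for $\zeta=1$ and $f=\omega G\delta(\omega-\kappa\varpi)$, and put $\Sigma=1+2\pi iF_*(r_0)$. Then
\[
F_\zeta=F_1+i\pi(\zeta-1)F_\zeta(r_0)F_*,\qquad (1-\Sigma\Gamma)F_\zeta(r_0)=(1-\Gamma)F_1(r_0).
\]
Uniqueness in (\ref{e:F}) thus fails at $\Gamma=1/\Sigma$, understood as $\zeta=-1$ if $\Sigma=0$. By Lemma \ref{l:fred}, this requires $|\Sigma|=1$.

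The same relations show that $\langle V,\cR_\zeta F_\zeta\rangle=C_0+C_1\Gamma/(1-\Sigma\Gamma)$, with $C_0$ and $C_1$ independent of $\Gamma$. Its values at $\Gamma=0$ and $\Gamma=\infty$ are $\hat J_K(\omega-i0)$ and $\hat J_K(\omega+i0)$, by Lemma \ref{l:fred}. This determines both constants, and (iv) concludes the proof.
\end{proof}

When (\ref{e:FP}) is expanded in powers of $\Gamma$, the first term is Kojima's signal and the following ones are its echoes, delayed by multiples of $\cT(\omega)/h$. For a short observation, that is for large $s$, only the continuous spectrum is seen. For a long one, the spectrum is a comb of lines at
\begin{equation}
2\cA(\omega)/h+\arg\Sigma(\omega)\in\frac\pi2+2\pi\mathbb Z,
\end{equation}
with spacing $2\pi h/\cT(\omega)$ to leading order. The discreteness of the spectrum in the Cowling approximation was established by Kraav {\it et al.} \cite{KGK22}. We see that the metric perturbations shift the lines without changing their spacing.

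\begin{corollary}
Let $\varpi(r)$ be known. The delay $\cT(\omega)/h$ on $(\omega_1,\kappa\varpi(R))$ determines $\cN/\Omega$ on $(r_0(\omega_1),R)$.
\end{corollary}
\begin{proof}
With $\xi=\ln[\kappa\varpi(R)/\omega]$ and $\xi'=\ln[\varpi(R)/\varpi(r)]$, Eqs. (\ref{e:p}) and (\ref{e:T}) give
\[
\frac{\cT}{h}=2\int_0^\xi\left|(\sqrt\eps)'\big(\kappa e^{\xi'-\xi}\big)\right|\;\frac{\cN/\Omega}{r\varpi\varpi'}\;d\xi' .
\]
The kernel is positive and locally integrable. By Titchmarsh's theorem \cite{T26}, if its convolution with an integrable function vanishes on $(0,\xi_1)$, then so does that function. We apply this to the difference of two profiles.
\end{proof}

\subsection{Moderate frame dragging and comparison with simulations}

Put $\delta=1-\sigma/\kappa=1-\varpi(r_0)/\varpi(r)$. Lemma \ref{l:hough} and Eq. (\ref{e:H0}) give $\eps=(m+1)(m+2)\delta/c_{m+1}^2+O(\delta^2)$, and $\hat\u_S$ follows from $\dv\hat\u=-\lambda\hat H$. Hence
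\begin{equation}
\cQ=\delta+O(\delta^2),\qquad \cP=\frac{2m+3}{m(m+2)}\,\delta^2+O(\delta^3).
\end{equation}
As $r_\omega-r_0$ initially grows as $\tau^2$, the chemical energy of a packet first grows as $\tau^2$ and its polar energy as $\tau^4$. For an orbit close to the boundary, let $\delta_R$ be the value of $\delta$ at $R$. The averages over a period are then, to leading order, $\delta_R/3$ for $\cQ$ and, if $m=2$, $7\delta_R^2/40$ for $\cP$.

The following comparison is only an order of magnitude estimate, since $h$ is not very small in the simulations. For their model A(21), Table II of VBH gives $\varpi(0)\simeq0.60$ and $\varpi(R)\simeq0.87$. A parabolic profile and a typical $r_0=0.8R$ yield $\delta_R\simeq0.11$. We obtain about $4\%$ of chemical energy and $0.2\%$ of polar energy. VBH report a deviation of about $3\%$ from the conservation of kinetic energy, and a polar fraction below $1\%$.

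The time scale $\cN/\Omega^2$ also accounts for the lack of saturation in their slowest runs. VBH related the exchange of energy to gravity modes with periods of order $1/\cN$. By (i), such modes receive a vanishing fraction of the energy as $h\to0$. The transfer that survives takes place at frequencies inside Kojima's band.

\section{Conclusion}

We have solved the initial value problem for axial $l=m$ data in a strongly stratified relativistic star, on the time scale $\cN/\Omega^2$. The discrete modes of Kojima's equation remain axial. The rest of the energy is carried by Rossby-gravity waves, which acquire finite polar and chemical parts as they move toward shells of larger $\varpi$. Equations (\ref{e:main}) and (\ref{e:main2}) give these parts for all harmonics together and for any strength of the frame dragging, with or without the Cowling approximation. The same waves produce the echoes and the lines of Eq. (\ref{e:FP}), from which the stratification can in principle be recovered.

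These results concern the system (\ref{e:eom})--(\ref{e:con}). We have not estimated its difference from the full linearized Einstein-Euler equations, and it includes neither radiation reaction nor viscosity. The energies are obtained as averages over arbitrarily short, fixed intervals of $\tau$, and we make no claim about times much longer than $\cN/\Omega^2$. In particular, we do not assert that the lines are exact eigenvalues of $A$. Finally, the stratification must extend to the boundary, so that a star with a barotropic fluid envelope needs a separate study.

\appendix

\section{Proof of the Proposition}

We construct approximate solutions of $(z-A)\psi=\psi_0$, and control their errors by the self-adjointness of $A$. No estimate of the other branches of waves is needed.

\subsection{Residuals}

Write $\W=\u+hw\,\er$ with $\u$ horizontal, and put $q=i\Pi$, $\bd=2\tilde\varpi\sin\theta\,\mathbf e_\varphi$ and $Dw=(\varrho w)'/\varrho$. The equation $(z-A)\psi=\psi_0$ means that $w(R)=0$ and that the following quantities vanish:
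\begin{equation}\label{e:res}
\begin{aligned}
\Delta_1&=(zM-\varpi C)\u-\nabla q/r-ihw\,\bd-f\bT_m,\\
\Delta_2&=hq'+i\nu b-ih\,\bd\cdot\u-zh^2Mw,\\
\Delta_3&=hDw+\dv\u/r,\\
\Delta_4&=zb+i\nu w .
\end{aligned}
\end{equation}
For arbitrary trial fields, let
\begin{equation}
\Delta=\|\Delta_1\|+\|\Delta_2/\nu\|+\|r\Delta_3\|+\|\Delta_4\|+h^{1/2}\|w(R)\| .
\end{equation}
We first subtract $w(R)e^{(r-R)/h}$, cut off away from the boundary, from $w$. This enforces $w(R)=0$ and changes the residuals by $O(\Delta)$. We then add $i\Delta_2/\nu$ to $b$ and $-r\nabla(\dv\nabla)^{-1}\Delta_3$ to $\u$. The corrected state $\psi$ satisfies (\ref{e:con}) and differs from the trial state by $O(\Delta)$. The pressure gradient is orthogonal to all fields that satisfy (\ref{e:con}), so that
\begin{equation}\label{e:stab}
\|(z-A)\psi-\psi_0\|=O(\Delta),\qquad \|\psi-\psi_z\|=O(\Delta/|{\rm Im}\,z|).
\end{equation}

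\subsection{Axial states}

Define
\begin{equation}
\cL_0(\u,q)=\big((\omega-\varpi C)\u-\nabla q/r,\ \dv\u/r\big),\qquad Z=(\bT_m,\,r\varpi H_0).
\end{equation}
By (\ref{e:H0}), $\cL_0Z=((\omega-\kappa\varpi)\bT_m,0)$. For $U\in\cX$, the fields $(\u,q)=UZ$ and $w=b=0$ give
\begin{equation}
\Delta_1=[(zM-\kappa\varpi)U-f]\bT_m,\qquad \|\Delta_2/\nu\|=O(h\|U\|_\cX),\qquad \Delta_3=\Delta_4=0 .
\end{equation}
For a fixed nonreal $z$, take $U=(z-K)^{-1}U_0$. It lies in $\cX$, because $(z-\kappa\varpi)U=f+zGU$. Then $\Delta=O(h)$, and by (\ref{e:stab}) the Stieltjes transforms of the spectral measures converge. This proves (i).

For a discrete mode $U$, take $z=\omega$, $f=0$, $(\u,q)=UZ$ and
\begin{equation}
b=\frac{ih}{\nu}(q'-i\,\bd\cdot\u),\qquad w=\frac{i\omega b}{\nu}.
\end{equation}
Both $w$ and $rw'$ are $O(hr^{m-2})$. The four residuals contribute $O(h^2)$ to $\Delta$, and the boundary term contributes $O(h^{3/2})$. The corrected state lies within $O(h)$ of $(U\bT_m,0)$ and satisfies $\|(\omega-A)\psi\|=O(h^{3/2})$. Duhamel's formula gives (ii).

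\subsection{Radial dependence of the wave}

From now on $z=\omega-ihs$, and all estimates are uniform in $\omega\in\cB_0$. Take the Hough mode at $\sigma=\omega/\varpi(r)$, which is defined from slightly below $r_0$ up to $R$. Normalize it so that $\hat q=r\varpi\hat H$ has unit norm on the sphere, and put
\begin{equation}
\hat Z=(\hat\u,\hat q),\qquad \Lambda=\frac{\lambda}{r^2\varpi},\qquad \alpha=\frac{\omega}{\nu^2},\qquad \cW=\|\hat\u\|^2+\frac\Lambda\omega .
\end{equation}
The operator $\cL=\cL_0+{\rm diag}(0,\Lambda)$ is self-adjoint and Fredholm on each sphere, and its kernel is spanned by $\hat Z$. Lemma \ref{l:hough} gives $\partial_\omega\Lambda=-\|\hat\u\|^2$, and therefore
\begin{equation}
p^2=\frac\Lambda\alpha,\qquad \partial_\omega p^2=-\frac{\cW}{\alpha},\qquad \cP=\frac{\|\hat\u_S\|^2}{\cW},\qquad \cQ=\frac{\Lambda}{\omega\cW}.
\end{equation}

Let $x(r)$ be Langer's variable, that is the smooth increasing solution of $xx'^2=p^2$ with $x(r_0)=0$. Put $k_R=\sqrt{x(R)}$ and $\Xi(x)=\cW/(\alpha x'^2)$, extend $\Xi$ smoothly, and let $\tau(k)=\int_0^k\Xi(k'^2)\,dk'$. Then $2k_R^3/3=\cA$, and $\tau(k)=\tau_\omega(r)$ for $k=\sqrt{x(r)}$. We define
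\begin{equation}\label{e:I}
I(x)=\frac1h\int e^{i(xk-k^3/3)/h}\,\mathsf A(k)\,dk,\qquad
\mathsf A(k)=\frac{i\,e^{-s\tau(k)}}{1-\Gamma}\times\begin{cases}1,&k>0,\\ \Gamma,&k<0,\end{cases}
\end{equation}
where $\mathsf A$ is smoothly cut off outside a neighborhood of $[-k_R,k_R]$. By Plancherel's theorem, $I$ and $hI'$ have $L^2$ norms $O(h^{-1/2})$. We need four further properties.

{\it Equation.} Let $\mathsf E$ be the exponential in (\ref{e:I}), so that $(k^2-x)\mathsf E=ih\,\partial_k\mathsf E$. The jump of $\mathsf A$ at $k=0$ is $i$, and $\mathsf A'=-s\Xi(k^2)\mathsf A$ elsewhere. An integration by parts gives, for $x\le k_R^2$,
\[
-h^2I''-xI=1+is\int\mathsf E\,\Xi(k^2)\,\mathsf A\,dk+O(h^\infty).
\]
The last term comes from the cutoff, where the phase is not stationary. As $\Xi(k^2)-\Xi(x)$ is a smooth multiple of $k^2-x$, a second integration by parts gives
\begin{equation}\label{e:Ieq}
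-h^2I''-(x+ihs\Xi)I=1+O(h).
\end{equation}

{\it Reflection.} On compact sets of $x\ne0$, the jump contributes $-1/x+O(h)$ to $I$. For $x=k^2$ with $k>0$, the stationary points add the two waves
\begin{equation}\label{e:wkb}
\sqrt{\frac{\pi}{hk}}\left[\mathsf A(k)e^{i\phi}+\mathsf A(-k)e^{-i\phi}\right],\qquad \phi=\frac{2k^3}{3h}-\frac\pi4 .
\end{equation}
Their amplitudes have complete expansions in $h$, which may be differentiated. The definition (\ref{e:Gamma}) of $\Gamma$ makes the two waves equal at $k=k_R$. Hence $hI'(k_R^2)=O(h^{1/2})$.

{\it Weak limit.} Let $I_\infty=-{\rm p.v.}(1/x)+i\pi\zeta\delta(x)$. For $\Theta\in H^2$ supported in a fixed bounded interval, and not necessarily vanishing at $k_R^2$,
\begin{equation}\label{e:weak}
\int_{x<k_R^2}(I-I_\infty)\,\Theta\,dx=O(h)\,\|\Theta\|_{H^2}.
\end{equation}
To see this, split $\Theta$ by a partition of unity. If $\Theta$ vanishes near $k_R^2$, we compare the Fourier amplitudes $e^{-ih^2\xi^3/3}\mathsf A(h\xi)$ of $I$ and $\mathsf A(0^\pm)$ of $I_\infty$. They differ by at most a constant times $\min(1,h|\xi|+h^2|\xi|^3)$. Divided by $1+\xi^2$, this function has an $L^2$ norm $O(h)$. If $\Theta$ is supported in $x>0$, we integrate (\ref{e:wkb}) twice by parts. The boundary term of order $h^{1/2}$ cancels because the two waves are equal at $k_R$.

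{\it Energy.} For a smooth function $\Theta$,
\begin{equation}\label{e:mass}
h\int_{x<k_R^2}\Theta\,|I|^2dx=2\pi\int_{-k_R}^{k_R}\Theta(k^2)\,|\mathsf A|^2dk+o(1),
\end{equation}
and the same holds for $hI'$ with an additional factor $k^2$. Away from $x=0$ this follows from (\ref{e:wkb}), since the cross term oscillates. Integrated over all $x>0$, the two waves account for the whole norm given by Plancherel's theorem, so that nothing concentrates at $x\le0$.

Now let $\eta(r)$ be a smooth cutoff, equal to $1$ from slightly below $r_0$ up to $R$, and supported where $\hat Z$ is defined. Put
\begin{equation}
y=\eta\,(\varrho\alpha x')^{-1/2}I(x(r)),\qquad v=-\alpha hy',\qquad g=\eta\,(\varrho\alpha x')^{-1/2}\alpha x'^2 .
\end{equation}
Liouville's transformation and (\ref{e:Ieq}) give, in $L^2$,
\begin{equation}\label{e:yv}
hy'=-v/\alpha,\qquad hDv=(\Lambda+ihs\cW)y+g+O(h).
\end{equation}
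Moreover $\|y\|$, $\|v\|$ and $y(R)$ are $O(h^{-1/2})$, while $v(R)=O(h^{1/2})$.

\subsection{Angular dependence of the wave}

Consider the fields
\begin{equation}\label{e:wave}
\begin{aligned}
(\u,q)&=y\hat Z+h\,[\,y\,(\u_1,q_1)+v\,(\u_2,q_2)\,],\\
w&=v\hat q+h\,(y\,w_1+v\,w_2),\qquad b=-i\nu w/z .
\end{aligned}
\end{equation}
We insert them in (\ref{e:res}), leaving aside $f$ and the term $-zG\u$ for the moment, and we use (\ref{e:yv}). Then $\Delta_4=0$, and the terms proportional to $y$ and $v$ cancel. In $\Delta_2$, the terms proportional to $hy$ and $hv$ cancel if
\begin{equation}
w_1=-\alpha\,(\hat q'-i\,\bd\cdot\hat\u+\Lambda q_2),\qquad w_2=q_1-is\hat q/\omega .
\end{equation}
With this choice, they cancel in $\Delta_1$ and $\Delta_3$ if
\begin{equation}\label{e:corr}
\cL(\u_1,q_1)=is\,\big(\hat\u,\,-\|\hat\u\|^2\hat q\big),\qquad
\cL(\u_2,q_2)=\big(i\hat q\,\bd,\ i\,\bd\cdot\hat\u-2\hat q'\big).
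\end{equation}
The first right-hand side is orthogonal to $\hat Z$. The scalar product of $\hat Z$ with the second is $2i\,{\rm Re}\langle\hat\u,\hat q\,\bd\rangle-2\langle\hat q,\hat q'\rangle$. Apart from the factor $e^{im\varphi}$, $\hat q$ is real and $\hat u_\varphi$ is imaginary, and $\hat q$ has unit norm, so this product also vanishes. Equations (\ref{e:corr}) thus have solutions that are smooth in $r$, with values in the domain of $\cL$.

The remaining terms contain a factor $h^2y$, $h^2v$ or $hg$, or the error in (\ref{e:yv}), with the sole exception of $g\hat q$ in $\Delta_3$. Therefore
\begin{equation}\label{e:wres}
\Delta_1=O(h),\qquad \Delta_2=O(h),\qquad \Delta_3=g\hat q+O(h),\qquad w(R)=O(h^{1/2}).
\end{equation}

Let $y_\infty$ be obtained from $y$ by replacing $I$ with $I_\infty$. It can be written
\begin{equation}
y_\infty=g_1\cR_\zeta,\qquad g_1=-g\,(\omega-\kappa\varpi)/\Lambda,
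\end{equation}
where $g_1$ is smooth and $g_1(r_0)\ne0$. Against test fields of class $H^2$ in $r$, (\ref{e:weak}) shows that $y\hat\u-y_\infty\hat\u$ and $hy\,\u_1$ are $O(h)$. So is $hv\,\u_2$, after one integration by parts. By (\ref{e:H2}) and duality,
\begin{equation}\label{e:Gu}
G\u=G(y_\infty\hat\u)+O(h)\qquad\text{in }L^2 .
\end{equation}

\subsection{Matching}

Let $F=F_\zeta$ solve (\ref{e:F}). It is bounded in $\cX$, since $\zeta$ stays in a compact subset of ${\rm Re}\,\zeta>0$. The vectors $Z$ and $\hat Z$ are parallel at $r_0$, so there is a bounded constant $\beta$ such that $FZ-\beta g_1\hat Z$ vanishes there. Define
\begin{equation}
X=\frac{FZ-\beta g_1\hat Z}{\omega-\kappa\varpi}.
\end{equation}
Since $\cL_0\hat Z=(0,-\Lambda\hat q)$, we have
\begin{equation}
\cL_0X=(F\bT_m,\,-\beta g\hat q),\qquad X+\beta y_\infty\hat Z=(\cR_\zeta F)\,Z .
\end{equation}
As trial fields we take $\beta$ times (\ref{e:wave}), with $X$ added to $(\u,q)$. By (\ref{e:wres}) and (\ref{e:Gu}),
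\begin{equation}
\Delta_3=O(h),\qquad \Delta_1=(F-f-\omega G\cR_\zeta F)\,\bT_m+O(h)=O(h).
\end{equation}

It remains to estimate $\Delta_2$, which involves $X'$. Near $r_0$, $X$ is the sum of a smooth field and of $U_1Z$, with $U_1=(F-F(r_0))/(\omega-\kappa\varpi)$. Put $\ell=1+|\ln|r-r_0||$. By Hardy's inequality, $\cR_\zeta F$ is locally the derivative of a function that is $O(\ell)$. One integration of (\ref{e:chi}) then gives $F'=O(\ell)$, whence
\[
U_1=O(\ell),\qquad U_1'=O(\ell/|r-r_0|).
\]
We subtract $\eta_hU_1Z$ from $X$, where $\eta_h$ is a bump function of width $h^{2/3}$, equal to $1$ near $r_0$. This leaves $\Delta_3$ unchanged. It changes $\Delta_1$ by $(z-\kappa\varpi-zG)\eta_hU_1\bT_m$, which is $O(h^{2/3}|\ln h|)$, since by (\ref{e:H2}) and duality $G$ is bounded from $L^1(r_1,R)$ to $L^2$. The derivative of the modified $X$ has a norm $O(h^{-1/3}|\ln h|)$ near $r_0$, and elsewhere $X$ is controlled by $\|F\|_\cX$. Altogether,
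\begin{equation}
\Delta=O(h^{2/3}|\ln h|).
\end{equation}
With $|{\rm Im}\,z|=hs$, Eq. (\ref{e:stab}) now gives
\begin{equation}
\psi_z=\beta\,\big(y\hat\u,\ -i\nu v\hat q/\omega\big)+O(h^{-1/3}|\ln h|),
\end{equation}
and the error is $o(h^{-1/2})$.

We apply (\ref{e:mass}) to the main term. We use $\Xi\,dk=d\tau$, together with $\|\hat\u_S\|^2/(\alpha x'^2)=\cP\,\Xi$ and $x/\omega=\cQ\,\Xi$. For $k<0$ we have $|\Gamma|^2e^{-2s\tau(k)}=e^{-2s(\cT-\tau(|k|))}$, so that negative $k$ describe the return half of the orbit. Hence
\begin{equation}
h\,\cE_{\rm pol}(\psi_z)=\frac{2\pi|\beta|^2}{|1-\Gamma|^2}\int_0^{\cT}e^{-2s\tau}\cP_\omega(\tau)\,d\tau+o(1).
\end{equation}
The same formula holds for $\cE_{\rm ch}$ with $\cQ_\omega$ in place of $\cP_\omega$. It holds for $\|\psi_z\|^2$ with $1$ in place of $\cP_\omega$, because $G\u=O(1)$ does not contribute at this order. As $\cP_\omega$ and $\cQ_\omega$ are periodic, this proves (iii).

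Finally, for the corrected trial state, (\ref{e:weak}) gives $\langle V\bT_m,\W\rangle=\langle V,\cR_\zeta F\rangle+o(1)$. The left-hand side is the energy product of $\psi$ with $\psi_V=(M^{-1}V\bT_m,0)$. By (\ref{e:stab}), replacing $\psi$ with $\psi_z$ changes it by at most $O(\Delta)\,\|(\bar z-A)^{-1}\psi_V\|$. This norm equals $\|(z-A)^{-1}\psi_V\|$, which is $O(h^{-1/2})$ by (iii). The change is thus $O(h^{1/6}|\ln h|)$, which proves (iv). \qed

\end{document}
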